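\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\rest}{{\restriction}}
\newcommand{\deq}{\sim_{\Delta}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

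\title[A dichotomy for Morita equivalent operator spaces]{A dichotomy for stable isomorphism of \\ Morita equivalent operator spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when strong $\Delta$-equivalence implies stable isomorphism in the absence of any countability hypothesis.
Every operator space $Y$ that is strongly $\Delta$-equivalent to $X$ satisfies $X\otimes\K(H)\simeq Y\otimes\K(H)$ for some Hilbert space $H$ if and only if the two adjointable multiplier algebras of $X\otimes\K$ are W*-algebras.
This holds whenever $X$ does not contain $c_0$.
When it fails, the class of $X$ contains $2^\lambda$ spaces of each density $\lambda>\dens X$, none of which embeds in a stabilisation of another, even as a Banach space.
The latter is the case for every C*-algebra that is not an algebra of compact operators.
We also extend the stable isomorphism theorem of Eleftherakis and Kakariadis from separable and unital spaces to an intrinsically defined class, closed under stable isomorphism, for every infinite cardinal.
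\end{abstract}

\maketitle

\section{Introduction}

Strong Morita equivalence of C*-algebras originates in the work of Rieffel \cite{Rie74} on induced representations.
Its most concrete description is due to Brown, Green and Rieffel \cite{BGR77}: two $\sigma$-unital C*-algebras are equivalent exactly when they become isomorphic after tensoring with the compact operators.
In the same paper Breuer ideals are used to show that $\sigma$-unitality cannot simply be deleted.
No such restriction appears in the w*-closed theory.
There it is enough to stabilise over a large Hilbert space, as Eleftherakis, Paulsen and Todorov \cite{EPT10} proved for arbitrary dual operator spaces.

Norm closed operator algebras were studied by Blecher, Muhly and Paulsen \cite{BMP00} and by Eleftherakis \cite{Ele16}, and general operator spaces by Eleftherakis and Kakariadis \cite{EK17}.
In the terminology of \cite{EK17}, the spaces $X$ and $Y$ are \emph{strongly $\Delta$-equivalent} if in suitable completely isometric representations
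\begin{equation}\label{eq:delta}
X=[M_2YM_1^*]\quad\text{and}\quad Y=[M_2^*XM_1]
\end{equation}
for two ternary rings of operators (TRO's) $M_1$ and $M_2$, where brackets denote the norm closed linear span.
We then write $X\deq Y$.
The stable isomorphism theorem of \cite{EK17} asserts that this is the same as $X\otimes\K\simeq Y\otimes\K$ when both spaces are separable or both are unital.
It is derived from a criterion that asks for countable approximate units built from $M_1$ and $M_2$.
Later work of Eleftherakis \cite{Ele19} and of Eleftherakis and Papapetros \cite{EP20} characterised stable isomorphism by making this countability part of the equivalence relation.
Under the same kind of hypothesis, Koutsonikos-Kouloumpis \cite{Kou25} showed that the stable isomorphism is implemented by unitaries.

Here we ask what happens when countability is dropped.
For reasons of size one has to admit nonseparable Hilbert spaces, so we call $X$ and $Y$ \emph{$\kappa$-stably isomorphic} if
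\[
X\otimes\K(\ell^2(\kappa))\simeq Y\otimes\K(\ell^2(\kappa)).
\]
The theory of Hilbert modules suggests that size is not the only obstacle.
Li \cite{Li10} showed that Kasparov's stabilisation theorem fails for uncountably generated modules, by finding modules without frames.
Asadi and Hassanpour-Yakhdani \cite{AH26} have recently constructed such a module over every C*-algebra other than the algebras of compact operators.

Our main result is a dichotomy which covers all operator spaces.
It is governed by the following condition on the adjointable multiplier algebras:
\begin{equation}\label{eq:W}
\A_l(X\otimes\K)\text{ and }\A_r(X\otimes\K)\text{ are W*-algebras.}
\end{equation}
Every $Y\deq X$ is $\kappa$-stably isomorphic to $X$ for some $\kappa$ if and only if (\ref{eq:W}) holds, and then $\kappa$ can be taken to be the larger of the two density characters (Theorem \ref{T:main}).
If (\ref{eq:W}) fails, then for every cardinal $\lambda>\dens X$ there are $2^\lambda$ spaces $Y_\alpha\deq X$ of density $\lambda$ such that, for $\alpha\neq\beta$ and any $H$, the Banach space $Y_\alpha$ is not isomorphic to a subspace of $Y_\beta\otimes\K(H)$ (Theorem \ref{T:many}).
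The number $2^\lambda$ is the largest possible.

The positive results are in Section \ref{S:stable}.
We introduce $\kappa$-paracompact operator spaces by means of partitions of unity in the multiplier algebras.
If $X$ is such a space, then the spaces $\kappa$-stably isomorphic to $X$ are precisely the $\kappa$-paracompact members of its strong $\Delta$-equivalence class (Theorem \ref{T:para}).
For $\kappa=\aleph_0$ this contains the separable and unital theorems of \cite{EK17} as well as the theorem of \cite{BGR77}.
The proof ends with the absorption argument used in \cite[Theorem 4.6]{EK17}.

The negative results are in Section \ref{S:dich}, where we attach a TRO to every tree of height $\omega+1$.
Its inner products form a kernel of the type used in \cite{AH26} for binary sequences, which is in turn related to the construction of \cite{Li10}.
The trees come from Shelah's non-structure theory \cite{She}.
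For regular $\lambda$ they are ladder systems on stationary sets, which Korpalski, Koszmider and Marciszewski \cite{KKM26} have used to count Banach spaces of continuous functions.
We prove the combinatorial statement that we need in the regular case, which suffices for Theorem \ref{T:main}, and quote it from \cite{She} in the singular case.

Section \ref{S:app} makes condition (\ref{eq:W}) explicit in three settings.
It holds for all spaces that do not contain $c_0$ (Corollary \ref{C:c0}).
A unital space satisfies it exactly when its adjointable multiplier algebras are finite dimensional (Corollary \ref{C:unital}), and a C*-algebra exactly when it is an algebra of compact operators (Corollary \ref{C:cstar}).

\section{Preliminaries}\label{S:pre}

Our reference for operator spaces is \cite{BL04}.
Operator spaces are non-zero and norm closed, and $\simeq$ means completely isometric isomorphism.
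We say that $Y$ \emph{embeds in $Z$ as a Banach space} if there is a bounded linear map $Y\to Z$ that is bounded below.
The letters $\kappa,\lambda,\mu$ denote infinite cardinals, and $\dens X$ is the least infinite cardinal $\kappa$ such that $X$ has a dense subset of size at most $\kappa$.

We write $\delta_i$ for the basis vectors of $\ell^2(\kappa)$ and $e_{ij}$ for the matrix units.
We put $\K_\kappa(X)=X\otimes\K(\ell^2(\kappa))$ and $\K=\K(\ell^2)$.
The closures of the finitely supported columns and rows of length $\kappa$ over $X$ are denoted by $\C_\kappa(X)$ and $\R_\kappa(X)$, so that
\[
\K_\kappa(X)\simeq\R_\kappa(\C_\kappa(X))\simeq\C_\kappa(\R_\kappa(X)).
\]
Spaces that are $\kappa$-stably isomorphic are strongly $\Delta$-equivalent \cite[Theorem 4.3 and Remark 4.4]{EK17}.
A TRO is an operator space $M$ with $MM^*M\subseteq M$.
The C*-algebra $[M^*M]$ has a contractive approximate identity consisting of finite sums $\sum m_i^*m_i$; see \cite[Section 2.2]{EK17}.
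We will often use that for Hilbert space operators
\begin{equation}\label{eq:ineq}
\|ax\|^2\le\|x^*ax\|\le\|x^*bx\|\le\|x\|\,\|bx\|\qquad\text{whenever }0\le a\le b\le1.
\end{equation}

\subsection{Multipliers}

Let $\A_l(X)$ and $\A_r(X)$ be the unital C*-algebras of adjointable left and right multipliers of $X$; see \cite[Sections 4.5 and 4.6]{BL04}.
If $X\subseteq\B(H,K)$, then left multiplication defines a $*$-homomorphism
\[
\{a\in\B(K)\mid aX\subseteq X,\ a^*X\subseteq X\}\longrightarrow\A_l(X),
\]
which is injective when $[XH]=K$.
There is an analogous map on the right.
We call the representation \emph{standard} if $[XH]=K$, $[X^*K]=H$ and both maps are onto.
We then regard the multipliers as operators on $K$ and on $H$.
Every operator space has a standard representation \cite[Section 3.2]{EK17}.
If $X$ is a C*-algebra, then both multiplier algebras are the usual $M(X)$, and every faithful non-degenerate $*$-representation is standard.

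\subsection{Full corners}

Let $Z$ be an operator space with $L=\A_l(Z)$ and $R=\A_r(Z)$.
If $p\in L$ and $q\in R$ are projections, we call $X=pZq$ a \emph{full corner} of $Z$ when $Z=[LXR]$.
For instance $X$ is a full corner of $\K_\kappa(X)$.
The next lemma is the operator space form of the linking algebra of \cite{BGR77}.

\begin{lemma}\label{L:link}
Strongly $\Delta$-equivalent spaces are full corners of a common operator space.
\end{lemma}

\begin{proof}
Given (\ref{eq:delta}), put
\[
Z=\begin{pmatrix}X&[XM_1]\\ [M_2^*X]&Y\end{pmatrix}.
\]
The diagonal projections multiply $Z$ into itself on either side.
So do the matrices $\left(\begin{smallmatrix}0&m\\0&0\end{smallmatrix}\right)$ and their adjoints, on the left for $m\in M_2$ and on the right for $m\in M_1$.
Hence $X$ and $Y$ are corners, and they are full by (\ref{eq:delta}).
\end{proof}

\begin{lemma}\label{L:corner}
If $X=pZq$ is a full corner, then restriction gives $*$-isomorphisms $pLp\to\A_l(X)$ and $qRq\to\A_r(X)$.
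\end{lemma}

\begin{proof}
A standard representation of $Z$ shows that restriction is a $*$-homomorphism $\rho\colon pLp\to\A_l(X)$, and likewise on the right.
If $\rho(a)=0$ then $aZ\subseteq[a(pLp)XR]=0$, so $\rho$ is injective.

For surjectivity take a standard representation $X\subseteq\B(H,K)$.
Then $pLp$ acts on $K$ and $qRq$ acts on $H$.
Form the Hilbert spaces $Lp\otimes_{pLp}K$ and $Rq\otimes_{qRq}H$, and let $t(a)\xi=a\otimes\xi$ and $s(b)\zeta=b\otimes\zeta$ for $a\in Lp$ and $b\in Rq$.
Note that $t(a)^*t(a')=\rho(a^*a')$, and similarly for $s$.
If $a$, $x$, $b$ are finite matrices of compatible sizes over $Lp$, $X$, $Rq$, then the C*-identity gives
\[
\|axb^*\|=\|(a^*a)^{1/2}\,x\,(b^*b)^{1/2}\|=\|t(a)\,x\,s(b)^*\|,
\]
where the middle term is the norm of a matrix over $X$.
By fullness the formula $\Phi(axb^*)=t(a)xs(b)^*$ defines a complete isometry on $Z$.
For $u\in\A_l(X)$ the operator $U=t(p)ut(p)^*$ satisfies
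\[
U\Phi(axb^*)=t(p)\,\big(u\rho(pa)x\big)\,s(b)^*\in\Phi(Z),
\]
and the same computation applies to $U^*$.
Thus $U$ determines an element $\tilde u\in L$.
Taking $a=p$ and $b=q$ shows that $\rho(p\tilde up)=u$.
The argument for $qRq$ is symmetric.
\end{proof}

From now on we identify $pLp$ with $\A_l(X)$.
A closed two-sided ideal $\J$ of $\A_l(X)$ will be called \emph{non-degenerate} if $[\J X]=X$.

\begin{lemma}\label{L:ideals}
Let $X=pZq$ be a full corner.
The non-degenerate ideals of $\A_l(X)$ are exactly the sets $p\J p$, where $\J$ is a non-degenerate ideal of $\A_l(Z)$.
\end{lemma}

\begin{proof}
If $[\J Z]=Z$ then $Z=[\J XR]$, and so $X=[p\J p\,X\,qRq]=[p\J pX]$.
Conversely, if $\J_0$ is a non-degenerate ideal of $pLp$, then $\J=[L\J_0L]$ satisfies $p\J p=\J_0$ and $[\J Z]\supseteq[L\J_0XR]=Z$.
\end{proof}

\section{Stable Isomorphism}\label{S:stable}

\subsection{Paracompact operator spaces}

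We begin with a hypothesis that refers to one space at a time and does not involve the TRO's of an equivalence.

\begin{definition}
A \emph{left partition of unity} for $X$ is a family $(a_i)$ of positive elements of $\A_l(X)$, with all finite partial sums at most $1$, such that $\sum_ia_ix=x$ in norm for every $x\in X$.
The space $X$ is \emph{left $\kappa$-paracompact} if every non-degenerate ideal of $\A_l(X)$ contains a left partition of unity with at most $\kappa$ members.
It is \emph{$\kappa$-paracompact} if the corresponding statement for $\A_r(X)$ holds as well.
\end{definition}

\begin{example}\label{E:cstar}
If $A$ is a C*-algebra, then the non-degenerate ideals of $M(A)$ are those that contain $A$.
So $A$ is $\kappa$-paracompact if and only if $1$ is the strict sum of at most $\kappa$ positive elements of $A$.
For $\kappa=\aleph_0$ this says that $A$ is $\sigma$-unital.
If $\Omega$ is a paracompact locally compact Hausdorff space, then $C_0(\Omega)$ is $\kappa$-paracompact for some $\kappa$.
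\end{example}

\begin{example}\label{E:sigma}
Let $\T$ be the TRO envelope of $X$.
If $[\T\T^*]$ and $[\T^*\T]$ are $\sigma$-unital, then $X$ is $\aleph_0$-paracompact.
This applies in particular when $X$ is separable or unital.

Indeed, $\T$ and the multiplier algebras can be realised inside one C*-algebra \cite[Sections 2.2 and 2.3]{EK17}.
Since $[\T\T^*]=[X\T^*]$, a strictly positive element of this algebra lies in $[X_0\T^*]$ for some countable $X_0\subseteq X$.
It follows that $\T=[X_0\T^*\T]$.
From an increasing approximate identity of a non-degenerate ideal $\J$ we can extract an increasing sequence of positive contractions $c_n$, with $c_0=0$, such that $c_nx\to x$ for $x\in X_0$.
Then $c_nx\to x$ for all $x\in\T$, and $(c_{n+1}-c_n)$ is a left partition of unity in $\J$.
The right side is treated in the same way.
\end{example}

\begin{proposition}\label{P:invariant}
An operator space $X$ is $\kappa$-paracompact if and only if $\K_\kappa(X)$ is.
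\end{proposition}

\begin{proof}
View $X$ as a full corner of $Z=\K_\kappa(X)$ with $p=1\otimes e_{00}$, and let $\J$ be a non-degenerate ideal of $\A_l(Z)$.
If $(a_k)\subseteq p\J p$ is a left partition of unity for $X$, then the elements
\[
a_k\otimes e_{ii}=(1\otimes e_{i0})(a_k\otimes e_{00})(1\otimes e_{0i})
\]
lie in $\J$ and form one for $Z$.
If $(b_k)\subseteq\J$ is a left partition of unity for $Z$, then $(pb_kp)\subseteq p\J p$ is one for $X$.
Now apply Lemma \ref{L:ideals}, and argue similarly on the right.
\end{proof}

\begin{theorem}\label{T:para}
Let $X$ be $\kappa$-paracompact.
An operator space $Y$ is $\kappa$-stably isomorphic to $X$ if and only if $Y\deq X$ and $Y$ is $\kappa$-paracompact.
\end{theorem}

\begin{proof}
Necessity follows from Proposition \ref{P:invariant} and \cite[Remark 4.4]{EK17}.
For sufficiency write $X=p_1Zq_1$ and $Y=p_2Zq_2$ as full corners of a space $Z\subseteq\B(H,K)$ in a standard representation.
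Put $U=p_2Zq_1$.
We will show that $\C_\kappa(X)\simeq\C_\kappa(U)$.

Consider the TRO $N=p_2Lp_1$.
As $Y$ is full, the ideal $[Lp_2L]$ is non-degenerate.
By Lemma \ref{L:ideals} so is the ideal $p_1[Lp_2L]p_1=[N^*N]$ of $\A_l(X)$.
It therefore contains a left partition of unity for $X$ with at most $\kappa$ members.

Every positive $a\in[N^*N]$ is the sum of a norm convergent series $\sum_kn_k^*n_k$ with $n_k\in N$.
To see this choose a finite sum $c=\sum m_j^*m_j\le1$ with $m_j\in N$ and $\|a-a^{1/2}ca^{1/2}\|\le\|a\|/2$.
Then $a^{1/2}ca^{1/2}$ is a finite sum of the required form, and we can iterate with the positive remainder.
Splitting each member of the partition in this way, and using (\ref{eq:ineq}), we obtain $(n_i)_{i<\kappa}\subseteq N$ such that $(n_i^*n_i)$ is a left partition of unity for $X$.
Since $p_1Z=[XR]$, we have in fact
\begin{equation}\label{eq:frame}
\sum_in_i^*n_iz=z\quad\text{for all }z\in p_1Z.
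\end{equation}

Define $V\colon K\to K\otimes\ell^2(\kappa)$ by $V\xi=\sum_in_i\xi\otimes\delta_i$.
Equation (\ref{eq:frame}) gives $V^*V=p_1$, and its norm convergence gives $VX\subseteq\C_\kappa(U)$.
Moreover $V^*\C_\kappa(U)\subseteq X$ because $n_i^*U\subseteq X$.
Hence the projection $VV^*$ maps $\C_\kappa(U)$ onto its subspace $VX$.

For spaces of operators with domain $H$, write $U_1\approx U_2$ if there is a linear bijection $\theta\colon U_1\to U_2$ with $\theta(u)^*\theta(v)=u^*v$, and write $U_1\oplus U_2$ for the column sum.
Such a $\theta$ is a complete isometry, and $\approx$ is compatible with $\oplus$ and $\C_\kappa$.
We have shown that $\C_\kappa(U)\approx X\oplus U'$ for $U'=(1-VV^*)\C_\kappa(U)$.
As $\kappa$ is infinite,
\begin{align*}
\C_\kappa(U)&\approx\C_\kappa(\C_\kappa(U))\approx\C_\kappa(X)\oplus\C_\kappa(U')\\
&\approx\C_\kappa(X)\oplus\C_\kappa(X)\oplus\C_\kappa(U')\approx\C_\kappa(X)\oplus\C_\kappa(U).
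\end{align*}
Left $\kappa$-paracompactness of $Y$ provides a family in $p_1Lp_2$ that satisfies (\ref{eq:frame}) on $p_2Z\supseteq U$.
So the roles of $X$ and $U$ can be exchanged, and $\C_\kappa(X)\approx\C_\kappa(U)\oplus\C_\kappa(X)$.
Thus $\C_\kappa(X)\simeq\C_\kappa(U)$.

The same reasoning with right multipliers and rows, applied to $U=p_2Zq_1$ and $Y=p_2Zq_2$, gives $\R_\kappa(U)\simeq\R_\kappa(Y)$.
Therefore $\K_\kappa(X)\simeq\K_\kappa(U)\simeq\K_\kappa(Y)$.
\end{proof}

\subsection{Monotone operator spaces}

We next isolate a property that forces every member of a strong $\Delta$-equivalence class to be paracompact.

\begin{definition}
An operator space $X$ is \emph{left monotone} if $(h_nx)$ converges in norm for every $x\in X$ and every increasing sequence $(h_n)$ of positive contractions in $\A_l(X)$.
It is \emph{monotone} if it also has the analogous property on the right.
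\end{definition}

\begin{lemma}\label{L:moninv}
A full corner of $Z$ is left monotone if and only if $Z$ is.
Consequently being monotone is preserved by strong $\Delta$-equivalence.
\end{lemma}

\begin{proof}
Let $X=pZq$ be a full corner.
If $Z$ is left monotone then so is $X$, by Lemma \ref{L:corner}.
Conversely let $X$ be left monotone, and let $(h_n)$ be an increasing sequence of positive contractions in $L$.
For contractions $a\in Lp$, $x\in X$, $b\in R$ and for $m\ge n$, inequality (\ref{eq:ineq}) gives
\[
\|(h_m-h_n)axb\|^2\le\|(a^*h_ma-a^*h_na)x\|.
\]
Since $(a^*h_na)$ increases in $\A_l(X)$, the sequence $(h_naxb)$ is Cauchy.
The elements $axb$ span a dense subspace of $Z$, so $Z$ is left monotone.
The last assertion follows from Lemma \ref{L:link} and symmetry.
\end{proof}

\begin{lemma}\label{L:monpara}
Let $X\subseteq\B(H,K)$ be a standard representation of a left monotone space.
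Then $\A_l(X)$ is a von Neumann algebra on $K$, and $X$ is left $\kappa$-paracompact for $\kappa=\dens X$.
\end{lemma}

\begin{proof}
Let $(h_\alpha)$ be an increasing net of positive contractions in $\A_l(X)$ with strong limit $h$.
For $x\in X$ the net $(h_\alpha x)$ is Cauchy, since otherwise it would fail to be Cauchy along an increasing sequence of indices.
Thus $h_\alpha x\to hx$ in norm, and $h\in\A_l(X)$.
By a theorem of Kadison \cite[Theorem 2.4.4]{Ped79}, a unital C*-subalgebra of $\B(K)$ that contains the strong limits of its bounded increasing nets is a von Neumann algebra.

Let $\J$ be a non-degenerate ideal.
By Zorn's lemma there is a maximal set $P$ of non-zero positive elements of $\J$ all of whose finite sums are at most $1$.
By the previous paragraph there is $h\in\A_l(X)$ with $\sum_{a\in P}ax=hx$ for all $x\in X$.
Suppose that $b=(1-h)^{1/2}\ne0$.
Then $b\J\neq0$, so $bcb\ne0$ for some positive contraction $c\in\J$.
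Only finitely many of the elements $r\,bcb$, $1/2\le r\le1$, belong to $P$, and any other one can be added to $P$.
This contradicts maximality, so $h=1$.
Finally, for each $x$ in a dense subset of $X$ only countably many $a\in P$ satisfy $ax\neq0$.
Hence $|P|\le\dens X$.
\end{proof}

\begin{proposition}\label{P:mon}
For an operator space $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is left monotone;
\item the map $\A_l(X)\to X$, $a\mapsto ax$, is weakly compact for every $x\in X$;
\item $\A_l(X\otimes\K)$ is a W*-algebra.
\end{enumerate}
The same is true on the right.
\end{proposition}

\begin{proof}
Fix a standard representation $X\subseteq\B(H,K)$.

(i) $\Rightarrow$ (ii).
Take the universal representation of the C*-algebra generated in $\B(K\oplus H)$ by $X$ and its two multiplier algebras, and cut down to the subspaces on which $X$ acts non-degenerately.
This is a standard representation in which every bounded functional on $X$ has the form $x\mapsto\langle x\xi,\zeta\rangle$.
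So $a\mapsto ax$ is continuous from the weak operator topology to the weak topology of $X$.
By Lemma \ref{L:monpara} the unit ball of $\A_l(X)$ is compact in the former.

(ii) $\Rightarrow$ (i).
Let positive contractions $h_n\in\A_l(X)$ increase strongly to $h\in\B(K)$.
The sequence $(h_nx)$ has a weak cluster point in $X$, which can only be $hx$.
By Mazur's theorem there are convex combinations $g$ of the $h_n$ with $\|(h-g)x\|$ arbitrarily small.
For each of them $0\le h-h_n\le h-g$ eventually, so $h_nx\to hx$ by (\ref{eq:ineq}).

(i) $\Rightarrow$ (iii).
This follows from Lemmas \ref{L:moninv} and \ref{L:monpara}.

(iii) $\Rightarrow$ (i).
Given an increasing sequence of positive contractions $h_n\in\A_l(X)$, put $h_{-1}=0$ and $d_n=(h_n-h_{n-1})^{1/2}$.
The contractions $\sum_{n\le k}d_n\otimes e_{n0}$ have a w*-cluster point $c$ in $\A_l(X\otimes\K)$.
Separate w*-continuity of the product gives $(1\otimes e_{nn})c=d_n\otimes e_{n0}$.
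For $x\in X$ the element $w=c(x\otimes e_{00})$ lies in $X\otimes\K$, so the series $\sum_n(1\otimes e_{nn})w=\sum_nd_nx\otimes e_{n0}$ converges in norm.
Since
\[
\|(h_m-h_k)x\|^2\le\|x^*(h_m-h_k)x\|=\Big\|\sum_{k<n\le m}d_nx\otimes e_{n0}\Big\|^2,
\]
the sequence $(h_nx)$ is Cauchy.
\end{proof}

\section{The Dichotomy}\label{S:dich}

We can now state the two halves of the main result.

\begin{theorem}\label{T:main}
For an operator space $X$ the following are equivalent:
\begin{enumerate}
\item every $Y\deq X$ is $\kappa$-stably isomorphic to $X$ for $\kappa=\max\{\dens X,\dens Y\}$;
\item every $Y\deq X$ is $\kappa$-stably isomorphic to $X$ for some $\kappa$;
\item every $Y\deq X$ embeds as a Banach space in $\K_\kappa(X)$ for some $\kappa$;
\item $\A_l(X\otimes\K)$ and $\A_r(X\otimes\K)$ are W*-algebras;
\item for every $x\in X$, the maps $a\mapsto ax$ on $\A_l(X)$ and $b\mapsto xb$ on $\A_r(X)$ are weakly compact;
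\item $X$ is monotone.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:many}
Suppose that $X$ is not monotone and let $\lambda>\dens X$.
Then there are operator spaces $Y_\alpha\deq X$, $\alpha<2^\lambda$, each of density $\lambda$ and containing $X$ completely isometrically, such that for $\alpha\ne\beta$ and every $\kappa$ the space $Y_\alpha$ does not embed in $\K_\kappa(Y_\beta)$ as a Banach space.
If $X$ is a C*-algebra, then the $Y_\alpha$ can be chosen to be C*-algebras.
\end{theorem}

The proofs are given at the end of the section, after a combinatorial step and an analytic step.

\subsection{Trees}

A \emph{tree} is a non-empty set of sequences of ordinals, of length at most $\omega$, that is closed under initial segments.
We write $|\sigma|$ for the length of $\sigma$ and $\sigma\rest n$ for its initial segment of length $n\le|\sigma|$.
A sequence counts as an initial segment of itself.
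Members of length $\omega$ are called \emph{branches}.

We use elementary submodels of $(H(\chi),\in)$, the sets of hereditary cardinality less than a large regular cardinal $\chi$; see \cite{Jec03}.
Such a submodel contains every object definable from finitely many of its elements, and it contains all members of any countable set that belongs to it.
We also need the following fact.
If $\fM\prec\fN\prec H(\chi)$, $\mu\in\fM$ and $\fM\cap\mu=\fN\cap\mu$, then
\begin{equation}\label{eq:small}
U\cap\fN\subseteq\fM\quad\text{for every }U\in\fM\text{ with }|U|\le\mu.
\end{equation}
Indeed, for $U\neq\emptyset$ there is a surjection $\mu\to U$ in $\fM$, and each element of $U\cap\fN$ has a preimage in $\fN\cap\mu\subseteq\fM$.

\begin{definition}\label{D:sep}
A tree $I$ is \emph{$\mu$-separated from} a tree $J$ if for every set $z$ and all sufficiently large regular $\chi$ there is a branch $\eta\in I$ with the following property.
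For every finite $F\subseteq J$ there are $\fM\prec\fN\prec H(\chi)$ such that:
\begin{enumerate}
\item $I,J,\mu,z\in\fM$ and $\fM\cap\mu=\fN\cap\mu$;
\item some finite initial segment of $\eta$ lies in $\fN\setminus\fM$;
\item no initial segment of an element of $F$ lies in $\fN\setminus\fM$.
\end{enumerate}
\end{definition}

This is a weak form of Shelah's super-unembeddability, and the next theorem is due to him.

\begin{theorem}[Shelah]\label{T:trees}
If $\lambda>\mu$, then there are $2^\lambda$ trees of cardinality $\lambda$, each of which is $\mu$-separated from every other.
\end{theorem}

\begin{proof}
Suppose first that $\lambda$ is regular.
Let $\Lambda$ be the stationary set of ordinals below $\lambda$ of cofinality $\omega$.
For $\gamma\in\Lambda$ fix a strictly increasing sequence $\eta_\gamma$ with supremum $\gamma$, and for $S\subseteq\Lambda$ put
\[
I_S=\lambda^{<\omega}\cup\{\eta_\gamma\mid\gamma\in S\}.
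\]
By Solovay's theorem \cite[Theorem 8.10]{Jec03}, $\Lambda$ splits into stationary sets $S_{\alpha,j}$ with $\alpha<\lambda$ and $j\in\{0,1\}$.
The $2^\lambda$ sets $\bigcup_\alpha S_{\alpha,f(\alpha)}$, for $f\colon\lambda\to\{0,1\}$, have pairwise stationary differences.
So it suffices to show that $I_S$ is $\mu$-separated from $I_{S'}$ when $S\setminus S'$ is stationary.

Choose a continuous increasing chain $(\fM_\alpha)_{\alpha<\lambda}$ of elementary submodels of $H(\chi)$ of size less than $\lambda$, with $\fM_\alpha\in\fM_{\alpha+1}$ and $\fM_\alpha\cap\lambda$ an ordinal.
Arrange that $\mu\subseteq\fM_0$ and that $I_S$, $I_{S'}$, $\mu$, $\lambda$, $z$ and $(\eta_\gamma)_{\gamma\in\Lambda}$ belong to $\fM_0$.
The ordinals $\delta$ with $\fM_\delta\cap\lambda=\delta$ form a closed unbounded set, so one of them lies in $S\setminus S'$.
Put $\eta=\eta_\delta$ and $\fN=\fM_\delta$.
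As $\delta\notin S'$, an element of $I_{S'}$ either belongs to $\fN$ or has an entry at least $\delta$.
In the first case it lies, with all its initial segments, in $\fM_\alpha$ for some $\alpha<\delta$.
In the second case only finitely many of its initial segments lie in $\fN$.
Hence for finite $F\subseteq I_{S'}$ condition (iii) holds with $\fM=\fM_\alpha$ for some $\alpha<\delta$.
Condition (i) is clear, and (ii) holds because $\fM\cap\lambda<\delta=\sup\eta$.

For arbitrary $\lambda>\mu$ we use the main theorem of \cite{She}, which establishes the full $(\lambda,\lambda,\mu,\aleph_0)$-super-bigness property for trees.
By \cite[Definitions 1.1 and 1.4, and Claim 1.9(1)]{She} it provides $2^\lambda$ trees of cardinality $\lambda$ with the following property.
For any two distinct ones $I,J$, all large regular $\chi$ and every $z\in H(\chi)$, there are a branch $\eta\in I$ and models $\fM_n\prec\fN_n\prec\fM_{n+1}\prec H(\chi)$, $n<\omega$, such that:
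\begin{itemize}
\item $I,J,\mu,z\in\fM_0$ and $\fM_n\cap\mu=\fM_0\cap\mu$ for all $n$;
\item each $\fN_n\setminus\fM_n$ contains a finite initial segment of $\eta$;
\item for each branch $\sigma\in J$ and all large $n$, no finite initial segment of $\sigma$ lies in $\fN_n\setminus\fM_n$.
\end{itemize}
The sets $\fN_n\setminus\fM_n$ are pairwise disjoint, so any single object lies in at most one of them.
Hence for finite $F\subseteq J$ and large $n$ the pair $\fM_n\prec\fN_n$ satisfies Definition \ref{D:sep}.
\end{proof}

\subsection{Operator spaces associated with trees}\label{Ss:tree}

Throughout this subsection $A$ is a unital C*-subalgebra of $\B(K)$ with $\dens A\le\mu$.
We fix $x\in A$ and an increasing sequence $(h_n)_{n\ge0}$ of positive contractions in $A$ such that
\begin{equation}\label{eq:jump}
\|d_nx\|\ge1\quad\text{for all }n<\omega,\qquad\text{where }d_n=(h_n-h_{n-1})^{1/2}\text{ and }h_{-1}=0.
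\end{equation}
Put $h_\omega=1$ and $d_\omega=(1-\sup_nh_n)^{1/2}\in\B(K)$.
For a tree $I$ and $\sigma\in I$ define
\[
e_\sigma\colon K\to K\otimes\ell^2(I),\qquad e_\sigma\xi=\sum_{n\le|\sigma|}d_n\xi\otimes\delta_{\sigma\rest n},
\]
where the term $n=\omega$ is included when $\sigma$ is a branch.
If $\sigma\wedge\tau$ denotes the longest common initial segment, then
\begin{equation}\label{eq:kernel}
e_\sigma^*e_\tau=h_{|\sigma\wedge\tau|}\in A.
\end{equation}
In particular each $e_\sigma$ is a contraction, and it is an isometry when $\sigma$ is a branch.
Let
\[
V_I=[\,e_\sigma x\mid\sigma\in I\,]\quad\text{and}\quad B_I=[\,e_\sigma ae_\tau^*\mid\sigma,\tau\in I,\ a\in A\,].
\]
For $s\in I$ of finite length, compose the coordinate map $v\mapsto(1\otimes\delta_s)^*v$ with a functional on $\B(K)$ of norm at most one that takes the value $1$ at $d_{|s|}x$.
This gives a contractive functional $f_s$ on $V_I$ with
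\begin{equation}\label{eq:fs}
f_s(e_\sigma x)=\begin{cases}1&\text{if $s$ is an initial segment of $\sigma$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Thus the elements $e_\sigma x$ are at mutual distance at least $1$, and $\dens V_I=|I|$ when $I$ is infinite.

\begin{proposition}\label{P:key}
Let $I$ and $J$ be trees of the same infinite cardinality, with $I$ $\mu$-separated from $J$.
Then $V_I$ does not embed in $\K_\kappa(B_J)$ as a Banach space, for any $\kappa$.
\end{proposition}

\begin{proof}
Suppose that $\Theta\colon V_I\to\K_\kappa(B_J)$ is bounded and linear with $\|\Theta v\|\ge\|v\|$.
Its range has density $|J|$, and every matrix in $\K_\kappa(B_J)$ has countably many non-zero entries.
So we may assume that $\Theta$ maps into $W=B_J\otimes\K(\ell^2(J))$, which acts on $\tilde K=K\otimes\ell^2(\Gamma)$ for $\Gamma=J\times J$.

For $g=(\sigma,i)\in\Gamma$ put $|g|=|\sigma|$, $g\rest n=(\sigma\rest n,i)$ and $e_g=e_\sigma\otimes\delta_i$.
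We refer to the $g\rest n$ as the initial segments of $g$.
When $|g|$ is finite, let $p_g$ be the projection onto the sum of the spaces $K\otimes\delta_{g'}$ over all $g'$ that have $g$ as an initial segment.
Projections $p_g$ with distinct indices of the same length are orthogonal.
For finite $l\le|g|$ we have
\begin{equation}\label{eq:cut}
(1-p_{g\rest l})e_g=\begin{cases}e_{g\rest(l-1)}&\text{if }l\ge1,\\0&\text{if }l=0.\end{cases}
\end{equation}

For $s\in I$ of finite length, extend $f_s\circ\Theta^{-1}$ to a contractive functional $\varphi_s$ on $\B(\tilde K)$.
It is a coefficient of a $*$-representation of $\B(\tilde K)$, given by two vectors of norm at most one.
The sum $\nu_s$ of the two corresponding positive functionals has norm at most $2$, and
\begin{equation}\label{eq:dom}
|\varphi_s(pw)|\le\nu_s(p)^{1/2}\|w\|,\qquad|\varphi_s(wp)|\le\nu_s(p)^{1/2}\|w\|
\end{equation}
for all $w\in\B(\tilde K)$ and all projections $p$.

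\smallskip
\emph{Step 1: choice of a branch.}
Let $(a_\xi)_{\xi<\mu}$ be dense in $A$.
Let $z$ list the $*$-algebra $\B(K\oplus\tilde K)$ and the families $(a_\xi)$, $(e_g)$, $(p_g)$, $(\varphi_s)$, $(\nu_s)$, and let $\eta\in I$ be the branch given by Definition \ref{D:sep}.
Choose $g_1,\dots,g_{2m}\in\Gamma$ and $\bar\xi=(\xi_1,\dots,\xi_m)\in\mu^m$ such that
\begin{equation}\label{eq:approx}
\|\Theta(e_\eta x)-w\|<\tfrac14\quad\text{for}\quad w=\sum_{k=1}^me_{g_k}a_{\xi_k}e_{g_{m+k}}^*.
\end{equation}
Let $F\subseteq J$ consist of both coordinates of all the $g_k$, and take $\fM\prec\fN$ for this $F$.
Then there is a finite $n$ with
\[
t:=\eta\rest n\in\fN\setminus\fM,
\]
while every initial segment of a $g_k$ that lies in $\fN$ lies in $\fM$.
Note that $\bar\xi$ need not belong to $\fN$.

\smallskip
\emph{Step 2: truncation.}
Fix a rational $\eps>0$ with $2\eps\sum_k\|a_{\xi_k}\|<1/4$.
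For $s\in I$ of finite length put
\[
T_s=\{g\in\Gamma\mid|g|<\omega,\ \nu_s(p_g)>\eps^2\}.
\]
This set has at most $2/\eps^2$ elements of each length.
Hence it is countable, and only finitely many $g\in\Gamma$ of length $\omega$ have all their finite initial segments in $T_s$.
The map $s\mapsto T_s$ belongs to $\fM$, and $t\in\fN$.
So $\fN$ contains every $g\in\Gamma$ all of whose finite initial segments lie in $T_t$.

For $k\le2m$ we define an operator $v_k$ as follows.
If all finite initial segments of $g_k$ lie in $T_t$, let $v_k=e_{g_k}$.
Otherwise let $r_k$ be the shortest initial segment of $g_k$ outside $T_t$, and let $v_k=(1-p_{r_k})e_{g_k}$.
By (\ref{eq:cut}), in either case $v_k$ is zero or equals $e_g$ for an initial segment $g$ of $g_k$ that lies in $\fN$, and hence in $\fM$.
Therefore the function
\[
y(\bar\zeta)=\sum_{k=1}^mv_ka_{\zeta_k}v_{m+k}^*,\qquad\bar\zeta\in\mu^m,
\]
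belongs to $\fM$.

Let $D$ be the finite set of those $r_k$ that have been defined.
It is disjoint from $T_t$.
Apply (\ref{eq:dom}) to each summand $u$ of $w$, using the identity $u-(1-p)u(1-p')=pu+(1-p)up'$.
This gives $|\varphi_s(w-y(\bar\xi))|<1/4$ whenever $T_s\cap D=\emptyset$.
Together with (\ref{eq:approx}) we obtain
\begin{equation}\label{eq:close}
|f_s(e_\eta x)-\varphi_s(y(\bar\xi))|<\tfrac12\quad\text{whenever }T_s\cap D=\emptyset.
\end{equation}
For $\bar\zeta\in\mu^m$ let
\[
S(\bar\zeta)=\{s\in I\mid|s|=n,\ |\varphi_s(y(\bar\zeta))|>\tfrac12\}.
\]
By (\ref{eq:fs}) and (\ref{eq:close}),
\begin{equation}\label{eq:isolate}
t\in S(\bar\xi),\qquad\text{and}\qquad T_s\cap D\ne\emptyset\ \text{ for all }s\in S(\bar\xi)\setminus\{t\}.
\end{equation}

\smallskip
\emph{Step 3: the contradiction.}
Let $l<\omega$ bound the lengths of the elements of $D$.
The set $Q=\{g\in T_t\cap\fM\mid|g|\le l\}$ is a finite subset of $\fM$, so $Q\in\fM$.
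For $s\in I$ of length $n$ put
\[
G_s=\{s\}\cup\{g\in T_s\setminus Q\mid|g|\le l\}.
\]
The maps $s\mapsto G_s$ and $\bar\zeta\mapsto S(\bar\zeta)$ belong to $\fM$, and by construction
\[
G_t\subseteq\fN\setminus\fM.
\]

Let $\Xi$ be the set of all $\bar\zeta\in\mu^m$ for which there is a finite subset of $I\cup\Gamma$ that meets $G_s$ for every $s\in S(\bar\zeta)$.
By elementarity $\fM$ contains $\Xi$, as well as a function that assigns such a finite set $U(\bar\zeta)$ to every $\bar\zeta\in\Xi$.
The union $U$ of all the $U(\bar\zeta)$ belongs to $\fM$ and has cardinality at most $\mu$.
So $U\cap G_t=\emptyset$ by (\ref{eq:small}).

On the other hand $D\cap Q=\emptyset$, so (\ref{eq:isolate}) shows that the finite set $D\cup\{t\}$ meets $G_s$ for every $s\in S(\bar\xi)$.
Thus $\bar\xi\in\Xi$.
As $t\in S(\bar\xi)$, the set $U(\bar\xi)\subseteq U$ meets $G_t$, which is a contradiction.
\end{proof}

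\begin{proof}[\textbf{Proof of Theorem \ref{T:many}}]
Taking adjoints exchanges left and right, and preserves both strong $\Delta$-equivalence and the existence of Banach space embeddings.
So we may assume that $X$ is not left monotone.
Represent $X$ in some $\B(K)$ so that $\A_l(X)$ acts on $K$, for example as a corner by using a standard representation.
If $X$ is a C*-algebra, use a faithful non-degenerate $*$-representation.

There are $x\in X$ and increasing positive contractions $c_n\in\A_l(X)$ for which $(c_nx)$ is not Cauchy.
After passing to a subsequence and rescaling $x$, we have $\|(c_{n+1}-c_n)x\|\ge1$ for all $n$.
Then $h_n=c_{n+1}-c_0$ satisfies (\ref{eq:jump}), since $\|d_nx\|\ge\|d_n^2x\|$.
Let $C$ be the C*-algebra generated by $1$ and the $h_n$, and let $A$ be the C*-algebra generated by $C$ and $X$.
We are in the setting of Subsection \ref{Ss:tree} with $\mu=\dens X$.

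Let $I$ be one of the $2^\lambda$ trees of Theorem \ref{T:trees}.
It has a branch $\eta$, by Definition \ref{D:sep}.
By (\ref{eq:kernel}) the space $E_I=[\,e_\sigma c\mid\sigma\in I,\ c\in C\,]$ is a TRO with $[E_I^*E_I]=C$.
Put
\[
Y_I=[E_IX].
\]
Then $[E_I^*Y_I]=[CX]=X$, so $Y_I\deq X$, with the scalars as the second TRO.
The space $Y_I$ contains $e_\eta X\simeq X$.
It also contains $V_I$ and is spanned by the spaces $e_\sigma X$, so its density is $\lambda$.
Finally $y\mapsto ye_\eta^*$ is a complete isometry of $Y_I$ into $B_I$.
For distinct trees $I$ and $J$ of the family, an embedding of $Y_I$ in $\K_\kappa(Y_J)$ would thus give an embedding of $V_I$ in $\K_\kappa(B_J)$.
This is excluded by Proposition \ref{P:key}.

If $X$ is a C*-algebra, then $Y_I$ is a TRO with $[Y_I^*Y_I]=X$.
Hence $[Y_IY_I^*]=[E_IXE_I^*]$ is a C*-algebra that is strongly Morita equivalent, and so strongly $\Delta$-equivalent, to $X$.
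It lies between $Y_Ie_\eta^*$ and $B_I$, so it has all the properties just verified for $Y_I$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:main}}]
Items (iv), (v) and (vi) are equivalent by Proposition \ref{P:mon}.
Assume (vi) and let $Y\deq X$.
Then $Y$ is monotone by Lemma \ref{L:moninv}.
By Lemma \ref{L:monpara} both spaces are $\kappa$-paracompact for $\kappa=\max\{\dens X,\dens Y\}$, and Theorem \ref{T:para} gives (i).
The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) are clear.
If (vi) fails, apply Theorem \ref{T:many} with the regular cardinal $\lambda=(\dens X)^+$.
Since $\K_\kappa(X)$ is isometric to a subspace of $\K_\kappa(Y_1)$, the space $Y_0$ violates (iii).
\end{proof}

\begin{remark}\label{R:sharp}
An operator space of density $\lambda$ is determined by the matrix norms on a $\mathbb{Q}(i)$-vector space of cardinality $\lambda$.
So there are at most $2^\lambda$ such spaces, and the count in Theorem \ref{T:many} is exact.
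The inequality $\lambda>\dens X$ cannot be relaxed to $\lambda\ge\dens X$, because the separable members of a class are all stably isomorphic \cite[Corollary 4.8]{EK17}.
For every separable $X$ that is not monotone, that result breaks down already at density $\aleph_1$.
We have not determined the number of stable isomorphism classes of density exactly $\dens X$ when $X$ is nonseparable and not monotone.
\end{remark}

\section{Applications}\label{S:app}

\subsection{Spaces that do not contain $c_0$}

A hypothesis on the underlying Banach space of just one of the two spaces can replace countability.

\begin{corollary}\label{C:c0}
Suppose that $X$ has no subspace isomorphic to $c_0$.
Then an operator space $Y$ is strongly $\Delta$-equivalent to $X$ if and only if it is $\kappa$-stably isomorphic to $X$ for $\kappa=\max\{\dens X,\dens Y\}$.
\end{corollary}

\begin{proof}
If $(h_n)$ is an increasing sequence of positive contractions in $\A_l(X)$, then all finite subsums of $\sum_n(h_{n+1}-h_n)x$ have norm at most $\|x\|$.
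In a Banach space without a copy of $c_0$ every series with bounded finite subsums converges \cite{BP58}.
The same holds on the right, so $X$ is monotone and Theorem \ref{T:main} applies.
\end{proof}

This covers all reflexive operator spaces.
It also covers the preduals of von Neumann algebras, as they are weakly sequentially complete.

\subsection{Unital operator spaces}

\begin{corollary}\label{C:unital}
A unital operator space $X$ satisfies the conditions of Theorem \ref{T:main} if and only if $\A_l(X)$ and $\A_r(X)$ are finite dimensional.
\end{corollary}

\begin{proof}
The multiplier algebras are C*-subalgebras of the injective envelope of $X$, whose unit is that of $X$; see the proof of \cite[Lemma 4.9]{EK17}.
So the maps in Theorem \ref{T:main}(v) are isometric for $x=1$.
If they are weakly compact, then both C*-algebras are reflexive and hence finite dimensional.
The converse is immediate from the same condition.
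\end{proof}

The example $X=\ell^\infty$ shows that $X\otimes\K$ cannot be replaced by $X$ in (\ref{eq:W}).

\subsection{C*-algebras}

For C*-algebras strong $\Delta$-equivalence is strong Morita equivalence \cite[Corollary 5.2]{EK17}, and completely isometric C*-algebras are $*$-isomorphic \cite[Remark 4.2]{EK17}.
By an algebra of compact operators we mean a $c_0$-direct sum of algebras $\K(H_i)$.

\begin{corollary}\label{C:cstar}
Let $A$ be a C*-algebra.
If $A$ is an algebra of compact operators, then every C*-algebra $B$ strongly Morita equivalent to $A$ satisfies $A\otimes\K(H)\simeq B\otimes\K(H)$ for some $H$.
Otherwise, for every $\lambda>\dens A$ there are $2^\lambda$ C*-algebras $B_\alpha$ of density $\lambda$, all strongly Morita equivalent to $A$, such that $B_\alpha$ does not embed in $B_\beta\otimes\K(H)$ as a Banach space for $\alpha\ne\beta$ and any $H$.
\end{corollary}

\begin{proof}
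Akemann, Amini and Asadi \cite{AAA15} proved that the multiplier algebra of a stable C*-algebra is a W*-algebra exactly when the algebra is one of compact operators.
So (\ref{eq:W}) holds for $A$ if and only if $A\otimes\K$, or equivalently $A$, is of this form.
Now use Theorems \ref{T:main} and \ref{T:many}.
\end{proof}

Among these many stable isomorphism classes there is always a distinguished one.
It yields a form of the Brown--Green--Rieffel theorem for arbitrary C*-algebras.
Let $P(A)$ be the algebra of compact module operators on the Hilbert $A$-module $\bigoplus_{a\in A_+}[aA]$.

\begin{corollary}\label{C:cover}
The algebra $P(A)$ is strongly Morita equivalent to $A$, and it is $\kappa$-paracompact for $\kappa=|A|$.
Two C*-algebras $A$ and $B$ are strongly Morita equivalent if and only if $P(A)\otimes\K(H)\simeq P(B)\otimes\K(H)$ for some $H$.
\end{corollary}

\begin{proof}
The module is full, which gives the equivalence.
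The compact operators on the summand $[aA]$ form the $\sigma$-unital algebra $[aAa]$.
Choose a countable partition of unity in each of these algebras.
Together they sum to the identity pointwise on the module, and hence strictly in $M(P(A))$.
Example \ref{E:cstar} and Theorem \ref{T:para} complete the proof.
\end{proof}

\begin{remark}
For a C*-algebra $A$ that is not an algebra of compact operators, the existence of a second stable isomorphism class can also be deduced from \cite{AH26}, where a full Hilbert $A$-module $E$ without a frame is constructed.
A partition of unity in $\K(E)$ could be split into rank one operators as in the proof of Theorem \ref{T:para}, and this would produce a frame.
So $\K(E)$ is not $\kappa$-paracompact for any $\kappa$, and by Theorem \ref{T:para} it is never $\kappa$-stably isomorphic to $P(A)$.
\end{remark}

\end{document}
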